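\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\scalar}[2]{\langle #1 , #2\rangle}
\newcommand{\wto}{\overset{w}{\longrightarrow}}

\begin{document}

\title[Spectrum of random reversible Markov chains]{Spectrum of random
  reversible Markov chains:\\ a short proof via the smallest row sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random matrices, reversible Markov chains, semicircle law, spectral
  gap, Ostrowski's theorem.}

\begin{abstract}
  Bordenave, Caputo and Chafa\"{\i} showed that the random walk on the complete
  graph with i.i.d.\ weights has, after rescaling, the limiting spectral
  distribution and the spectral edges of a Wigner matrix. We give a short proof
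  of both statements under the original moment assumptions. It uses no uniform
  law of large numbers and no perturbative expansion. Once the kernel is
  multiplied by the smallest row sum, its eigenvalues are those of the weight
  matrix shrunk towards zero, and the determinant shows that most of them
  barely shrink. This comparison needs only a finite mean.
\end{abstract}

\maketitle

\section{Introduction}

Dividing each row of a symmetric nonnegative matrix by its sum produces a
reversible Markov kernel. For a matrix with independent entries, it is natural
to ask how much of classical Random Matrix theory survives this operation,
which destroys the independence. Bordenave, Caputo and Chafa\"{\i} \cite{BCC10}
proved that the semicircle law and the convergence of the extreme eigenvalues
both survive. The purpose of this note is to give a simpler proof of that
result. The birth-and-death model, also studied in \cite{BCC10}, is not
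considered here.

If an $n\times n$ matrix $A$ has real spectrum, we write
$\lambda_1(A)\geq\cdots\geq\lambda_n(A)$ for its eigenvalues and
$$
\mu_A=\frac1n\sum_{k=1}^n\delta_{\lambda_k(A)}
$$
for its empirical spectral distribution. The symbol $\wto$ denotes weak
convergence as $n\to\infty$. The semicircle law $\mathcal{W}_{2\sigma}$ has
density $(2\pi\sigma^2)^{-1}\sqrt{4\sigma^2-x^2}$ on $[-2\sigma,2\sigma]$.

\subsection*{Complete graph model}

Let $(U_{i,j})_{1\leq i\leq j}$ be an infinite array of i.i.d.\ weights with
law $\mathcal{L}$ on $[0,\infty)$. An atom at $0$ is allowed. Put
$U_{j,i}=U_{i,j}$, let $U=(U_{i,j})_{1\leq i,j\leq n}$, and define
$$
K_{i,j}=\frac{U_{i,j}}{\rho_i},\qquad \rho_i=\sum_{j=1}^nU_{i,j},
\qquad 1\leq i,j\leq n,
$$
with $K_{i,j}=\delta_{i,j}$ if $\rho_i=0$. The kernel $K$ is reversible, its
spectrum is real, and $\lambda_1(K)=1$. Multiplying all the weights by a
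positive constant does not change $K$, so, as in \cite{BCC10}, \emph{we assume
throughout that $\mathcal{L}$ has mean $1$}. Its variance is denoted by
$\sigma^2$.

The next two statements are Theorems 1.1 and 1.2 of \cite{BCC10}. They are
recorded as a single theorem in \cite[Theorem 1.1]{BCC11}.

\begin{theorem}[Bulk behavior]\label{th:bulk}
  If $0<\sigma^2<\infty$, then $\mu_{\sqrt nK}\wto\mathcal{W}_{2\sigma}$ almost
  surely.
\end{theorem}

\begin{theorem}[Edge behavior]\label{th:edge}
  If $\sigma^2>0$ and $\mathbb{E}(U_{1,1}^4)<\infty$, then almost surely, for
  each fixed integer $k\geq0$,
  $$
  \sqrt n\,\lambda_{k+2}(K)\to2\sigma
  \quad\text{and}\quad
  \sqrt n\,\lambda_{n-k}(K)\to-2\sigma.
  $$
  In particular, the spectral gaps $1-\lambda_2(K)$ and
  $1-\max(\lambda_2(K),-\lambda_n(K))$ are both almost surely equal to
  $1-2\sigma/\sqrt n+o(1/\sqrt n)$.
\end{theorem}

The proofs are in Section \ref{se:proofs}. Like those of \cite{BCC10}, they
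start from the theorems of Wigner and of Bai and Yin on symmetric matrices with
i.i.d.\ entries, stated in \eqref{eq:wigner} and \eqref{eq:baiyin} below. The
problem is to pass from $U$ to $K$. We do this using only the two numbers
\begin{equation}\label{eq:minmean}
  \rho_*=\min_{1\leq i\leq n}\rho_i
  \quad\text{and}\quad
  \bar\rho=\frac1n\sum_{i=1}^n\rho_i.
\end{equation}
The eigenvalues of $\rho_*K$ are those of $U$ multiplied by factors that lie in
$[0,1]$ and have average at least $\rho_*/\bar\rho$. The first property
controls the edge and the second controls the bulk. It then suffices to know
that $\rho_*\sim\bar\rho\sim n$. This is easy, because a sum of i.i.d.\
nonnegative variables always has an exponentially small lower tail.

No moment beyond the first enters this comparison, so the same argument applies
at any scale.

\begin{proposition}[General scalings]\label{pr:transfer}
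  Assume only that $\mathcal{L}$ has mean $1$. Let $(a_n)$ be a sequence of
  positive numbers and $\mu$ a probability measure on $\mathbb{R}$. If
  $\mu_{U/a_n}\wto\mu$ almost surely, then $\mu_{nK/a_n}\wto\mu$ almost surely.
\end{proposition}

The ratio $\rho_*/\bar\rho$ also controls the invariant distribution
$\hat\rho_i=\rho_i/(n\bar\rho)$. The following statement is
\cite[Proposition 1.5]{BCC10} without its second moment assumption.

\begin{proposition}[Invariant probability measure]\label{pr:inv}
  Assume only that $\mathcal{L}$ has mean $1$. Then the total variation
  distance between $\hat\rho$ and the uniform law on $\{1,\dots,n\}$ tends to
  $0$ almost surely.
\end{proposition}

We close the introduction by comparing the argument with earlier ones.

\medskip

\noindent\textbf{Earlier proofs.} The proofs in \cite{BCC10} rest on the
uniform law of large numbers
\begin{equation}\label{eq:ulln}
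  \max_{1\leq i\leq n}\left|\frac{\rho_i}{n}-1\right|\to0\quad\text{a.s.}
\end{equation}
With only two moments this is a Baum--Katz type result, obtained there by
adapting the proof of \cite[Lemma 2]{BY93} to symmetric arrays. The bulk is
then treated with the Hoffman--Wielandt inequality. For the edge, the top
eigenvector is projected out and the remaining quadratic form is expanded and
estimated term by term \cite[Lemma 2.4]{BCC10}. A Hoffman--Wielandt comparison
is also the basis of the recent work of Chen, Chen and Zhu \cite{CCZ} on sparse
graphs.

The closest argument that we know is in \cite[Sections 2 and 3]{BCC12}, on
non-reversible kernels, where related reasoning is credited to Aubrun. There
the singular values before and after normalization are compared
multiplicatively, and the mean is removed by rank one interlacing. That
argument can be carried over to the reversible model, where it avoids the
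expansion. However, it bounds the ratios by the smallest \emph{and the largest}
row sum, and so it still needs \eqref{eq:ulln}. We keep the multiplicative
viewpoint and the interlacing step, which Chi \cite{Chi} also uses for a
reversible model. Our simplification is that the determinant makes any bound on
the largest row sum unnecessary, and that bound is the difficult half of
\eqref{eq:ulln}.

The linear algebra is classical. The bound on each ratio of eigenvalues is one
half of Ostrowski's theorem \cite{Ost}, and products of such ratios are studied
in much greater generality by Li and Mathias \cite{LM}. We prove the little
that we need.

\medskip

\noindent\textbf{Heavy-tailed weights.} If $\sigma^2=\infty$ then
\eqref{eq:ulln} is false. Indeed, $\sum_nn\,\mathbb{P}(U_{1,1}>2n)=\infty$, so
by the second Borel--Cantelli lemma, almost surely $U_{i,n}>2n$ for infinitely
many pairs $i\leq n$. Proposition \ref{pr:transfer} still applies. For weights
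with a regularly varying tail of index $\alpha\in(1,2)$, it shows that the limit
theorem for $K$ in \cite[Theorem 1.3]{BCC11}, proved there by operator
convergence on the Poisson weighted infinite tree, follows directly from the
limit theorem for $U$ in \cite[Theorem 1.2]{BCC11}.

\section{Proofs for the complete graph model}
\label{se:proofs}

We write $\scalar{\cdot}{\cdot}$ for the Euclidean scalar product and
$\|\cdot\|$ for the operator norm. The first lemma is deterministic. In it, the
numbers $\rho_i$ need not be the row sums of $U$.

\begin{lemma}[Spectral comparison]\label{le:comp}
  Let $U$ be a real symmetric $n\times n$ matrix, let
  $D=\mathrm{diag}(\rho_1,\dots,\rho_n)$ with all $\rho_i>0$, and let
  $K=D^{-1}U$. With the notation \eqref{eq:minmean}, there exist
  $\theta_1,\dots,\theta_n\in[0,1]$ such that
  $$
  \rho_*\lambda_k(K)=\theta_k\lambda_k(U)\quad(1\leq k\leq n)
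  \qquad\text{and}\qquad
  \frac1n\sum_{k=1}^n\theta_k\geq\frac{\rho_*}{\bar\rho}.
  $$
\end{lemma}

\begin{proof}
  The matrix $K$ is self-adjoint for the scalar product $\scalar{x}{Dy}$. By
  the Courant--Fischer formula, $\lambda_k(U)$ and $\rho_*\lambda_k(K)$ are
  obtained by applying $\max_{\dim F=k}\min_{x\in F\setminus\{0\}}$ to
  $$
  q(x)=\frac{\scalar{x}{Ux}}{\scalar{x}{x}}
  \quad\text{and}\quad
  \tilde q(x)=\frac{\rho_*\scalar{x}{Ux}}{\scalar{x}{Dx}}
  $$
  respectively. Since $\scalar{x}{Dx}\geq\rho_*\scalar{x}{x}$, we have
  $\min(q,0)\leq\tilde q\leq\max(q,0)$. Nondecreasing functions commute with
  maxima and minima, so $\rho_*\lambda_k(K)$ lies between $0$ and
  $\lambda_k(U)$. This gives the factors $\theta_k\in[0,1]$.

  If $U$ is invertible, then
  $\prod_k\theta_k=\det(\rho_*K)/\det U=\rho_*^n/\prod_i\rho_i$. Using the
  arithmetic-geometric mean inequality twice, we get
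  $$
  \frac1n\sum_k\theta_k
  \geq\Big(\prod_k\theta_k\Big)^{1/n}
  =\frac{\rho_*}{(\prod_i\rho_i)^{1/n}}
  \geq\frac{\rho_*}{\bar\rho}.
  $$
  If $U$ is singular, apply this to $U+tI$ with the same $D$, and let
  $t\downarrow0$ along a sequence on which $(\theta_1,\dots,\theta_n)$
  converges in $[0,1]^n$. Both conclusions pass to the limit, by continuity of
  the eigenvalues.
\end{proof}

We return to the random model. Let $J$ be the $n\times n$ matrix of ones and let
$W=(U-J)/\sqrt n$. The entries of $U-J$ on and above the diagonal are i.i.d.\
and centered, with variance $\sigma^2$. Wigner's theorem
\cite[Theorem 2.1]{Bai} states that
\begin{equation}\label{eq:wigner}
  \mu_W\wto\mathcal{W}_{2\sigma}\quad\text{a.s.}
  \qquad\text{if }0<\sigma^2<\infty.
\end{equation}
The theorem of Bai and Yin \cite{BY88} on the largest eigenvalue, applied to
$W$ and $-W$, states that
\begin{equation}\label{eq:baiyin}
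  \|W\|\to2\sigma\quad\text{a.s.}
  \qquad\text{if }\mathbb{E}(U_{1,1}^4)<\infty.
\end{equation}
Since $J$ is positive semidefinite of rank one, Weyl's interlacing inequalities
\cite[Section 4.3]{HJ} give
\begin{equation}\label{eq:interlace}
  \lambda_k(W)\leq\lambda_k(U/\sqrt n)\leq\lambda_{k-1}(W),
  \qquad2\leq k\leq n.
\end{equation}

\subsection*{One-sided law of large numbers}

\begin{lemma}\label{le:min}
  If $\mathcal{L}$ has mean $1$, then $\rho_*/n\to1$ and $\bar\rho/n\to1$
  almost surely.
\end{lemma}

\begin{proof}
  The ordinary strong law of large numbers gives, almost surely,
  $$
  \frac{\rho_*}{n}\leq\frac{\bar\rho}{n}
  \leq\frac{2}{n^2}\sum_{1\leq i\leq j\leq n}U_{i,j}\to1.
  $$
  For the lower bound, fix $a<1$ and set
  $\varphi(t)=\mathbb{E}(e^{t(a-U_{1,1})})$ for $t\geq0$. Since
  $0\leq1-e^{-tu}\leq tu$ for $u\geq0$, dominated convergence shows that
  $\varphi$ has right derivative $a-1<0$ at $0$. Hence $\varphi(t)<1$ for some
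  $t>0$. The $n$ entries of a given row are independent, so the union bound and
  Markov's inequality yield the Chernoff bound
  $$
  \mathbb{P}(\rho_*\leq an)\leq n\,\mathbb{E}(e^{t(an-\rho_1)})
  =n\,\varphi(t)^n.
  $$
  This is summable, so $\liminf\rho_*/n\geq a$ almost surely by the
  Borel--Cantelli lemma. Now let $a\uparrow1$ along a sequence.
\end{proof}

In particular, almost surely $\rho_*>0$ for all large $n$, and Lemma
\ref{le:comp} then applies to the kernel $K$. We consider only such $n$ below.

\begin{proof}[Proof of Proposition \ref{pr:inv}]
  Since $\hat\rho_i\geq\rho_*/(n\bar\rho)$, the distance in question is
  $\sum_i(1/n-\hat\rho_i)_+\leq1-\rho_*/\bar\rho$, which tends to $0$ by Lemma
  \ref{le:min}.
\end{proof}

\subsection*{Bulk behavior}

\begin{proof}[Proof of Proposition \ref{pr:transfer}]
  Fix a realization of the weights for which $\mu_{U/a_n}\wto\mu$ and the
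  limits in Lemma \ref{le:min} hold. Choose $k$ uniformly in $\{1,\dots,n\}$;
  this is now the only source of randomness. By Lemma \ref{le:comp},
  $$
  \lambda_k(nK/a_n)=\frac{n}{\rho_*}\cdot\theta_k\cdot\lambda_k(U/a_n).
  $$
  The first factor tends to $1$. The second tends to $1$ in probability,
  because $1-\theta_k$ is nonnegative with mean at most
  $1-\rho_*/\bar\rho\to0$. The third converges in law to $\mu$. By Slutsky's
  lemma, the law $\mu_{nK/a_n}$ of the product converges weakly to $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bulk}]
  By \eqref{eq:interlace}, the distribution functions of $\mu_{U/\sqrt n}$ and
  $\mu_W$ differ by at most $1/n$. Thus \eqref{eq:wigner} gives
  $\mu_{U/\sqrt n}\wto\mathcal{W}_{2\sigma}$ almost surely, and Proposition
  \ref{pr:transfer} applies with $a_n=\sqrt n$.
\end{proof}

\subsection*{Edge behavior}

\begin{proof}[Proof of Theorem \ref{th:edge}]
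  Lemma \ref{le:comp} and \eqref{eq:interlace} give
  $$
  \max_{2\leq j\leq n}\sqrt n\,|\lambda_j(K)|
  \leq\frac{n}{\rho_*}\max_{2\leq j\leq n}|\lambda_j(U/\sqrt n)|
  \leq\frac{n}{\rho_*}\,\|W\|.
  $$
  The right-hand side tends to $2\sigma$ almost surely, by Lemma \ref{le:min}
  and \eqref{eq:baiyin}. As in \cite{BCC10}, the opposite bounds come from the
  bulk. By Theorem \ref{th:bulk}, almost surely, for every $\varepsilon>0$, the
  number of eigenvalues of $\sqrt nK$ above $2\sigma-\varepsilon$ tends to
  infinity, and so does the number below $-2\sigma+\varepsilon$. Hence, for
  every fixed $k\geq0$,
  $$
  \liminf_{n\to\infty}\sqrt n\,\lambda_{k+2}(K)\geq2\sigma
  \quad\text{and}\quad
  \limsup_{n\to\infty}\sqrt n\,\lambda_{n-k}(K)\leq-2\sigma.
  $$
  This proves both limits. The statement on the gaps is the case $k=0$.
\end{proof}

\end{document}
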